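# Coherence of helices and of noncommutative Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov, Lunts and Orlov conjectured that their noncommutative Grassmannians $\mathrm{NGr}(m,n)$ have coherent coordinate algebras. We disprove this. In characteristic zero, and outside the cases $\min(m,n-m)=3$, the algebra is coherent exactly when $m=1$ or $n-m\le 2$. We also settle dimension three, the last open case of the coherence conjectures of Bondal and Minamoto. Both conjectures fail there, although a general quadratic 3-Calabi–Yau algebra is coherent.

## 1. Introduction

A $\mathbb Z$-algebra is *geometric of period $d$* if it is Koszul of global dimension $d$ and its quadratic dual is Frobenius. These are the endomorphism algebras of geometric helices [BP]. Koszul Artin–Schelter (AS) regular algebras give examples. As in the conjectures below, no growth condition is imposed.

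Let $\dim V=n$, $1\le m<n$ and $r=n-m$. Efimov, Lunts and Orlov [ELO] construct the noncommutative moduli space of the sheaves $\mathcal O_{\mathbb P^{m-1}}$ on $\mathbb P(V)$. It is $\mathrm{NGr}(m,V)=\operatorname{Proj}\mathcal A^{m,V}$, where $\mathcal A^{m,V}$ is geometric of period $r+1$. To define its abelian category of coherent sheaves, one needs $\mathcal A^{m,V}$ to be coherent.

In [ELO, Remark 8.23] they propose that all the $\mathcal A^{m,V}$ are coherent, and more generally that all geometric $\mathbb Z$-algebras are. Bondal conjectured the same for AS-regular algebras, and Minamoto for preprojective algebras of higher representation-infinite algebras; see [G, Chapter 4].

**Previously known results.**

* The conjectures of Bondal and Minamoto hold in global dimension at most 2 (Piontkovski [P1], Minamoto [M2]).
* Gélinas [G] gave counterexamples to both in every dimension at least 4, and left dimension 3 open.
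* Some special families of non-noetherian 3-Calabi–Yau algebras are coherent [HVZ].
* $\mathcal A^{m,V}$ is noetherian for $m=1$ and coherent for $r=1$ [M1, P1]. Coherence for $r=2$ is the subject of Piontkovski's preprint [P2]. I know of no earlier result for $m\ge2$, $r\ge3$.

**Theorem A.** *Over any field, the algebra*
$$A=k\langle x_i,y_j,z_{ij}\ :\ i,j\in\{1,2\}\rangle\Big/\Big([x_i,y_j],\ \ \sum_j[y_j,z_{ij}],\ \ \sum_i[z_{ij},x_i]\Big)$$
*is a Koszul AS-regular domain of global dimension 3. It is neither left nor right graded coherent, and it has a finitely presented graded module with non-rational Hilbert series. Hence the conjectures of Bondal and Minamoto fail in dimension 3, and so does the conjecture of [ELO] for geometric $\mathbb Z$-algebras of period 3.*

**Theorem B.** *Let $\operatorname{char}k=0$ and $\min(m,r)\ne3$. Then $\mathcal A^{m,V}$ is coherent if and only if $m=1$ or $r\le2$.*

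Thus coherence already fails for the moduli space of lines in $\mathbb P^4$. The new part of Theorem B is the "only if" direction. We also prove the case $r=2$ independently of [P2].

**Theorem C.** *Let $\operatorname{char}k=0$ and $g\ge3$. There is a dense Zariski-open set of cyclically invariant tensors $w\in(k^g)^{\otimes3}$ on which the Jacobi algebra $J(w)$, whenever it is 3-Calabi–Yau, is left and right graded coherent.*

The algebra $J(w)$ is 3-Calabi–Yau for very general $w$ [Bo].

I have not been able to decide the cases $\min(m,r)=3$. Nothing is claimed here about algebras of polynomial growth.

## 2. Conventions

All $\mathbb Z$-algebras are positively oriented, connected and locally finite. A *left module* is a covariant functor, with maps $\mathcal A_{ij}\otimes M_i\to M_j$. A *right module* is a contravariant functor.

A left module that is bounded below has a minimal free resolution. We write $\operatorname{Tor}_p(M)$ for the space of generators of its $p$-th term. The algebra is left coherent exactly when $\operatorname{Tor}_2(M)$ is finite-dimensional for every finitely presented $M$. The same holds on the right.

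Suppose $\mathcal A$ is Koszul, with relation spaces $\mathrm{Rel}_j\subset \mathcal A_{j+1,j+2}\otimes\mathcal A_{j,j+1}$. Then $\operatorname{Tor}_\bullet(M)_j$ is the homology of the Koszul complex
$$\cdots\to \mathrm{Rel}_{j-2}\otimes M_{j-2}\to \mathcal A_{j-1,j}\otimes M_{j-1}\to M_j\to0. \tag{2.1}$$
If $\mathcal A$ is geometric of period 3, this complex has four terms. Its first map is $M_{j-3}\to\mathcal A_{j-3,j-2}^*\otimes M_{j-2}$, adjoint to the action.

Put $W=V^*$, with basis $x_i$ and dual basis $\xi_i$. After shifting the indices of [ELO] by one, $\mathcal A^{m,V}$ has the following presentation.

* $\mathcal A_{j,j+1}=\Lambda^rW^*$ if $j\equiv r \pmod{r+1}$, and $\mathcal A_{j,j+1}=W$ otherwise.
* Two consecutive copies of $W$ have relation space $\Lambda^2W$.
* Adjacent copies of $W$ and $\Lambda^rW^*$, in either order, have the relations $\sum_i x_i\otimes(\xi_i\wedge\eta)$ for $\eta\in\Lambda^{r-1}W^*$.

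This algebra is isomorphic to its opposite, so left and right coherence agree for it.

Coherence descends along field extensions, because Tor commutes with them. Non-coherence descends from $\bar k$ to $k$: a finitely presented module is defined over a finite extension, and one restricts scalars. In §§4–7 we may therefore assume that $k$ is algebraically closed of characteristic zero. We regard $\overline{\mathbb Q}\subset\mathbb C$ as a subfield of $k$.

## 3. Proof of Theorem A

The algebra $A$ is modelled on Keller's Calabi–Yau completion, applied to the classical non-coherent algebra $k\langle x_1,x_2\rangle\otimes k\langle y_1,y_2\rangle$. The Koszul dual operation is the trivial extension, which Bøgvad and Roos used to build pathological Gorenstein rings; see [R].

**Regularity.** The relations of $A$ are the eight cyclic derivatives $\partial_aw$ of $w=\sum z_{ij}[x_i,y_j]$. Use the degree-lexicographic order with
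$$x_2>x_1>z_{22}>z_{21}>z_{12}>z_{11}>y_2>y_1.$$
The leading words are $x_iy_j$, $z_{i2}y_2$ and $x_2z_{2j}$. Their only overlap is $x_2z_{22}y_2$. This is the largest word in
$$\hat w=\sum_a a\,\partial_aw=\sum_a(\partial_aw)\,a ,$$
and it occurs in exactly one summand on each side. So this identity resolves the overlap, and the relations form a Gröbner basis.

It follows that $A$ is Koszul and that $A^!$ has Hilbert function $(1,8,8,1)$, with $(A^!_3)^*=k\hat w$. The eight derivatives are linearly independent, so $A^!$ is Frobenius. A Koszul algebra with Frobenius dual is AS-regular [BM, Theorem 1.2]. Finally, $A$ is the enveloping algebra of a graded Lie algebra, so it is a domain.

**Non-coherence.** Let $F=k\langle x_1,x_2\rangle$ and $C=F\otimes k\langle y_1,y_2\rangle\cong F\otimes F^{op}$. The map $C\to A$ is split by $z_{ij}\mapsto0$, so it comes from an inclusion of Lie algebras. By the Poincaré–Birkhoff–Witt theorem, $A$ is graded free over $C$. Hence $A\otimes_C-$ preserves minimal free resolutions, and it multiplies Hilbert series by a nonzero rational function.

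The module
$$N=C/C(x_1-y_1,\ x_2,\ y_2)$$
is the $F$-bimodule $F/(x_2)=k[x_1]$. Its Koszul complex is $N(-2)^4\to N(-1)^4\to N$. In each degree $j\ge2$ the Euler characteristic is $1$, while $\operatorname{Tor}_0$ and $\operatorname{Tor}_1$ vanish. So $\operatorname{Tor}_2(N)_j=k$ for all $j\ge2$. The same holds for the finitely presented module $A\otimes_CN$. The antipode gives the statement for right modules.

**Hilbert series.** Shearer [Sh] constructed a finitely presented graded algebra $Q=F'/I$, with $F'$ free, whose Hilbert series is not rational. Multiply all degrees by a large integer. Then embed $F'$ in $F$ by sending its generators to words of the corresponding lengths, none a prefix or suffix of another.

Now $F$ is free over $F'$ on both sides. So $F\otimes_{F'}Q\otimes_{F'}F$ is a finitely presented $C$-module with non-rational Hilbert series. Induce it to $A$.

**Preprojective algebras.** A Koszul AS-regular algebra of dimension $d$ has an associated $(d-1)$-representation-infinite algebra. By [G, Theorem 6.2.1], the preprojective algebra of the latter is coherent if and only if the regular algebra is. This disproves Minamoto's conjecture in dimension 3. ∎

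## 4. Chains

To prove non-coherence of $\mathcal A^{m,V}$, we build finitely presented modules that acquire a new syzygy in every period.

Let $W$ now be any finite-dimensional vector space, $S=\operatorname{Sym}W$ and $E=\Lambda W^*$. Fix $r\ge0$. Let $M$ be a finite-dimensional graded $S$-module concentrated in degrees $0,\dots,r$. Define
$$C(M)=(E\otimes M_r)\Big/E\cdot\Big\{\sum_i\xi_i\otimes x_iu\ :\ u\in M_{r-1}\Big\}.$$
This is a graded $E$-module generated by $C_0(M)=M_r$. For $s\ge1$, define the linearly presented $S$-module
$$\Theta_s(M)=\operatorname{coker}\Big(\sum_i\xi_i\otimes x_i:\ C_{s-1}(M)\otimes S(-1)\to C_s(M)\otimes S\Big).$$

**Definition.** A *chain of type $(m,s,r)$* consists of a space $W$ of dimension $m+s$ and nonzero finite-dimensional graded $S$-modules $M^0,M^1,\dots$, concentrated in degrees $0,\dots,r$, with $M^{t+1}\cong\Theta_s(M^t)$. It is *defective* if $\operatorname{Tor}_2^S(M^t,k)_3\ne0$ for all $t$.

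For example, $M^t=k$ over $k[x]$ is a chain of type $(0,1,0)$.

**Lemma 4.1.** *The termwise tensor product of chains of types $(m,s,r)$ and $(m',s',r')$ is a chain of type $(m+m',s+s',r+r')$. It is defective if one of the factors is.*

*Proof.* Let $M$ be a term of a chain, and write $C=C(M)$. Since $\Theta_s(M)$ has finite length, its fibre at any $\xi\ne0$ vanishes. This says $C_s=\xi C_{s-1}$. Hence $\xi C_s=0$ for all $\xi$, and so $C_{s+1}=0$.

Let $M'$ be a term of the other chain. The two top components of $M\otimes M'$ are
$$(M_{r-1}\otimes M'_{r'})\oplus(M_r\otimes M'_{r'-1})\qquad\text{and}\qquad M_r\otimes M'_{r'}.$$
Therefore $C(M\otimes M')=C\otimes C'$. Its components in degrees $s+s'-1$ and $s+s'$ are
$$(C_{s-1}\otimes C'_{s'})\oplus(C_s\otimes C'_{s'-1})\qquad\text{and}\qquad C_s\otimes C'_{s'}.$$
It follows that $\Theta_{s+s'}(M\otimes M')\cong\Theta_s(M)\otimes\Theta_{s'}(M')$. The last claim follows from the Künneth formula. ∎

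**Lemma 4.2.** *Suppose there is a defective chain of type $(m,s,r)$ with $s\le r$ and $r\ge3$. Then $\mathcal A^{m,V}$ is not coherent for $\dim V=m+r$.*

*Proof.* By tensoring repeatedly with the chain of type $(0,1,0)$, we may assume $s=r$. Put $N_{t(r+1)+j}=M^t_j$ for $t\ge0$ and $0\le j\le r$. Let $W$ act through the $S$-module structures, and let $\Lambda^rW^*$ act by
$$\Lambda^rW^*\otimes M^t_r\to C_r(M^t)=M^{t+1}_0 .$$

Consider the three terms displayed in (2.1), in degree $t(r+1)+j$ with $t\ge1$. They form a right exact sequence:

* for $j=0$, by the definition of $C_r$;
* for $j=1$, by the definition of $\Theta_r$;
* for $2\le j\le r$, because $M^t$ is linearly presented over $S$.

So $N$ is a finitely presented $\mathcal A^{m,V}$-module.

For $j=3$, the last four terms of (2.1) are
$$\Lambda^3W\otimes M^t_0\to\Lambda^2W\otimes M^t_1\to W\otimes M^t_2\to M^t_3 .$$
Hence $\operatorname{Tor}_2(N)_{t(r+1)+3}=\operatorname{Tor}_2^S(M^t,k)_3\neq0$ for every $t$. ∎

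## 5. Defective chains with $m=2$

**Proposition 5.1.** *For every $r\ge2$ there is a defective chain of type $(2,2,r)$.*

Put $c=r+2$, and let $\zeta$ be a primitive $c$-th root of unity. Let $S=k[x,x',y,y']$, $u=xx'$ and $v=yy'$. Define
$$R=S/\big((u-v)(u-\zeta v)\big),\qquad \varphi=\begin{pmatrix}x^c&y^c\\ y'^c&x'^c\end{pmatrix}.$$
Since $\det\varphi=u^c-v^c$ vanishes in $R$, there is a complex $G$ with $G_t=R(-ct)^2$ for $t\in\mathbb Z$, whose differentials are alternately $\varphi$ and $\operatorname{adj}\varphi$. Set
$$M^t_j=H_t(G)_{ct+c+1+j}.$$

**Step 1. The module $M^t$ is concentrated in degrees $0,\dots,r$, where it has dimension**
$$h(j)=(c-2-j)(j+2)+j(c-j).$$

Exchanging $x$ and $x'$ exchanges $\varphi$ and $\operatorname{adj}\varphi$, up to conjugation by $\operatorname{diag}(1,-1)$. So it suffices to compute at a term with outgoing differential $\varphi$.

Let $R_1=S/(u-v)$. Parametrize it by $x=s_0t_0$, $y=s_0t_1$, $y'=s_1t_0$, $x'=s_1t_1$. Then
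$$\varphi=(s_0^c,s_1^c)^{T}(t_0^c,t_1^c),\qquad \operatorname{adj}\varphi=(t_1^c,-t_0^c)^T(s_1^c,-s_0^c).$$
Consequently
$$H_t(G\otimes_R R_1)_{ct+d}=\big(k[s_0,s_1]/(s_0^c,s_1^c)\big)_d\otimes k[t_0,t_1]_{d-c}.$$
This has dimension $(2c-1-d)(d-c+1)$ for $c\le d\le2c-2$, and is zero otherwise. The same holds for $R_2=S/(u-\zeta v)$, because rescaling $y$ by $\zeta$ fixes $\varphi$.

The sequence $0\to R_2(-2)\to R\to R_1\to0$ gives connecting maps
$$H_t(G\otimes R_1)\to H_{t-1}(G\otimes R_2)(-2).$$
Source and target share only the degree $ct+c$, where both have dimension $c-1$. We show that the map is injective in this degree.

The source has a basis of cycles
$$(y^lx'^{\,c-l},\ -x^ly'^{\,c-l}),\qquad 0<l<c.$$
The complex is $\mathbb Z^2$-graded, with $x,x',y,y'$ of weights $(1,0),(-1,0),(0,1),(0,-1)$, and these cycles have distinct weights. If the connecting map had a kernel, one of them would lift to a homogeneous cycle over $R$. Each of its two entries is the only monomial of its degree and weight, so the lift is given by the same formula. But the first row of $\varphi$ sends it to $x^ly^l(u^{c-l}-v^{c-l})$, which is nonzero modulo $u-\zeta v$.

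So the connecting map is bijective in degree $ct+c$, and Step 1 follows from the long exact sequence.

**Step 2. $M^t\cong\Theta_2(M^{t-1})$.**

We use the Bernstein–Gelfand–Gelfand construction, as in [EFS]. Let $D$ be the total complex of $G\otimes E$, with differentials $d_G$ and $\sum x_i\otimes\xi_i$. Give $(G_t)_d\otimes\Lambda^gW^*$ cohomological degree $g-t$ and weight $d-g$. The differential preserves weight, and $D$ is finite-dimensional in each bidegree.

The ring $R$ is a quartic hypersurface. So the Koszul complex $R\otimes E$ has cohomology only for $g=4$ in weight $-4$, and for $g=3$ in weight $0$. Since $c\ge4$, it follows that
$$H^{4-t}(D)\text{ and }H^{3-t}(D)\text{ vanish in weights}\ \ge ct+c-3. \tag{5.1}$$

Now contract $G$ onto $H(G)$ as a complex of graded vector spaces. By the homological perturbation lemma, $D$ is homotopy equivalent to $H(G)\otimes E$ with an $E$-linear differential $\sum_{p\geq1}\partial_p$. Here
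$$\partial_p:H_t(G)_d\to H_{t+p-1}(G)_{d+p}\otimes\Lambda^pW^*,$$
and $\partial_1=\pm\sum x_i\otimes\xi_i$. By Step 1, $\partial_p=0$ for $p\ge3$, and the only component of $\partial_2$ is $M^t_r\to M^{t+1}_0\otimes\Lambda^2W^*$.

Apply (5.1) in weight $ct+c-3+j$ for $0\le j\le r+1$. Writing $\Lambda^g=\Lambda^gW^*$, we get exact sequences
$$M^{t-1}_{r-1}\otimes\Lambda^1\to M^{t-1}_r\otimes\Lambda^2\to M^t_0\otimes\Lambda^4\to0,$$
$$M^{t-1}_r\otimes\Lambda^1\to M^t_0\otimes\Lambda^3\to M^t_1\otimes\Lambda^4\to0,$$
$$M^t_{j-2}\otimes\Lambda^2\to M^t_{j-1}\otimes\Lambda^3\to M^t_j\otimes\Lambda^4\to0\qquad(2\le j\le r+1).$$
Identify $\Lambda^4=k$ and $\Lambda^3=W$. The first sequence gives $M^t_0=C_2(M^{t-1})$. By $E$-linearity of $\partial_2$, the second says that $M^t$ and $\Theta_2(M^{t-1})$ have the same linear relations. The third says that $M^t$ has no further generators or relations.

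**Step 3. The chain is defective.**

The polynomial $h$ is quadratic, with $h(-1)=-2$. Also $\dim M^t_3\ge h(3)$: equality holds for $r\ge3$, and $h(3)=-2$ for $r=2$. So the Koszul complex of $M^t$ in degree 3 has Euler characteristic at least
$$h(3)-4h(2)+6h(1)-4h(0)=-h(-1)=2 .$$
Since $M^t$ is generated in degree 0, this forces $\operatorname{Tor}_2^S(M^t,k)_3\ne0$. ∎

## 6. Chains with $r=2$

In this section $\dim W=n\ge4$. For a subspace $K\subset B\otimes W$, let $M(K)=(B\otimes S)/(K)$. We describe $\Theta_2(M(K)_{\le2})$ in two steps.

1. Let $T=M(K)_2$. Then $T^*$ consists of the symmetric bilinear maps $\phi:W\times W\to B^*$ such that every $\phi(\cdot,w)$ annihilates $K$. Let $L$ be the image of the multiplication map $\mu:B\otimes W\to T\otimes W^*$.
2. Let $B'=C_2(M(K)_{\le2})$. Then $B'^*$ consists of the $\psi\in T^*\otimes\Lambda^2W$ all of whose contractions lie in $L^\perp\subset T^*\otimes W$. Let $K'$ be the image of the natural map $z:T\otimes W^*\to B'\otimes W$. This map kills $L$.

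By definition, $\Theta_2(M(K)_{\le2})=M(K')$.

**Proposition 6.1.** *For every $n\ge4$ there are $B\ne0$ and $K$ with the following properties.*

1. *$\dim T=\dim B$, $\ \dim K=\frac{n+1}2\dim B$, and $\ker\mu=K$.*
2. *$(B',K')\cong(B,K)$, up to a diagonal automorphism of $W$.*
3. *For each index $l$, the space $L$ contains no nonzero $u\otimes\xi_l$. Also, no nonzero $v\in B$ satisfies $v\otimes x_i\in K$ for all $i\ne l$.*

Properties (1) and (2) imply $\ker z=L$, by counting dimensions.

### 6.1. Proof for $n=2h$

Index the bases $x_a$ of $W$ and $v_a$ of $B$ by $a\in\{\pm1,\dots,\pm h\}$. Let $\epsilon_a$ be the sign of $a$. Throughout, $i=|a|$ and $j=|b|$. Give $x_a$ and $v_a$ the weight $\epsilon_ae_i\in\mathbb Z^h$, which we also denote by $a$.

Let $g_{ab}$, for $i\ne j$, be scalars with $g_{ab}g_{ba}=1$. Let $\gamma\in k^h$ have nonzero entries. Define $K(g,\gamma)$ to be the span of
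$$v_ax_a,\qquad v_ax_b-g_{ab}v_bx_a\ \ (i\ne j),\qquad \sum_a(u_i+\lambda\epsilon_a\gamma_i)\,v_ax_{-a}\ \ \Big(\lambda\in k,\ \sum u_i=0\Big).$$
This is a graded subspace of dimension $n(n+1)/2$.

Let $\alpha_j=h^{-1/2}\exp(\pi\sqrt{-1}\,j/h)$, and let $\beta=\bar\alpha$. Then $\alpha\cdot\alpha=\beta\cdot\beta=0$ and $\alpha\cdot\beta=1$. The antisymmetric matrix $\Omega=\alpha\beta^T-\beta\alpha^T$ has purely imaginary entries. Moreover, $\Omega-1$ has kernel $k\alpha$ and image $\beta^\perp$, while $\Omega+1$ has kernel $k\beta$. Put
$$P_{ab}=1+\epsilon_a\epsilon_b(\Omega-1)_{ij},\qquad Q_{ab}=\alpha_i\big(\epsilon_a+\epsilon_b(\Omega+1)_{ij}\big).$$
For $i\ne j$ we have
$$P_{-a,b}=P_{ba},\qquad P_{ab}P_{ba}=1-\Omega_{ij}^2\ne0,\qquad Q_{ab}=\epsilon_a\alpha_iP_{ab}.$$

Choose scalars $\theta_{ij}$ with $\theta_{ij}\theta_{ji}(1-\Omega_{ij}^2)=1$, and put
$$g_{ab}=\theta_{ij}P_{ab},\qquad g'_{ab}=\theta_{ij}P_{ba}.$$
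The $\theta_{ij}$ with $i<j$ are free parameters. Choose them so that $g_{ab}g_{bc}g_{ca}\ne1$ and $g'_{ab}g'_{bc}g'_{ca}\ne1$ whenever $|a|,|b|,|c|$ are distinct. We take $K=K(g,\beta)$.

**Computing $T^*$.** Write $\phi(a;b,c)=\phi(x_b,x_c)(v_a)$, and work one weight at a time.

* In weight $a+b+c$ with $|a|,|b|,|c|$ distinct, the binomial relations give $\phi(a;b,c)=g_{ab}g_{bc}g_{ca}\,\phi(a;b,c)$. So $\phi=0$.
* In weights $3a$ and $2a+b$ with $i\ne j$, the relation $v_ax_a$ and one binomial relation give $\phi=0$.
* In weight $b$, put $p_a=\phi(a;-a,b)$. The conditions are
$$p_a=\lambda+\epsilon_aw_i\ \text{ with } w\perp\beta,\qquad p_b=0,\qquad p_a=g_{ab}\,\phi(b;a,-a)\ \ (i\ne j).$$

In weight $b$, symmetry of $\phi$ turns the last condition into $p_a/P_{ab}=p_{-a}/P_{-a,b}$. Together with $p_b=0$, this gives $w_i=\lambda\epsilon_b(\Omega-1)_{ij}$ for all $i$. This vector does lie in $\beta^\perp$. So $T^*$ has a basis $\phi_b$, where
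$$\phi_b(a;-a,b)=P_{ab},\qquad \phi_b(b;a,-a)=\theta_{ij}^{-1}\ \ (i\ne j).$$

**Computing $L^\perp$.** Put $v'_a=\phi_{-a}$. The space $L^\perp$ is the kernel of the map $T^*\otimes W\to(B\otimes W/K)^*$.

* The element $v'_ax_a$ maps to zero.
* For $i\ne j$, the elements $v'_ax_b$ and $v'_bx_a$ map to the same one-dimensional weight space. Their values on $v_{-b}x_{-a}$ are $P_{ba}$ and $\theta_{ij}^{-1}$.
* The element $\sum_a(u_i+\epsilon_aw_i)v'_ax_{-a}$ maps to zero exactly when $\sum u_i=0$ and $(\Omega-1)w=0$.

So $L^\perp=K(g',\alpha)$ in the basis $v'_a$. This proves (1).

For (3), the grading lets us test basis vectors only. No coordinate vanishes identically on $K(g',\alpha)$, and $v_ax_b\notin K$ for $i\ne j$. This proves (3).

**Computing $B'^*$.** Let $\psi(a;b,c)$ be the coefficient of $v'_a\otimes x_b\otimes x_c$ in $\psi$. It is antisymmetric in $b,c$. The conditions are
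$$\psi(b;c,a)=g'_{ab}\,\psi(a;b,c)\ \ (i\ne j),\qquad \psi(a;-a,b)=u_i+\lambda\epsilon_a\alpha_i\ \text{ with }\sum u_i=0,$$
where $u$ and $\lambda$ depend on $b$. As before, only the weights $b$ survive.

In weight $b$, antisymmetry requires that $\psi(-b;b,b)=0$, and that $P_{ba}\psi(a;-a,b)$ be odd in $a$ for $i\neq j$. This gives $u_i=\lambda\epsilon_b\alpha_i(\Omega+1)_{ij}$. These numbers sum to zero because $\Omega\alpha=\alpha$. So $B'^*$ has a basis $\psi_b$, where
$$\psi_b(a;-a,b)=Q_{ab},\qquad \psi_b(b;a,-a)=\epsilon_a\alpha_i/\theta_{ji}\ \ (i\ne j).$$

**Computing $K'$.** Let $\psi_b^*$ be the dual basis of $B'$, and define $v''_a$ by $\psi^*_{-a}=\epsilon_a\beta_iv''_a$. The space $K'$ is spanned by the elements $\rho(a,c)=\sum_{b,d}\psi_b(a;c,d)\,\psi_b^*x_d$. Up to nonzero factors, these are
$$\rho(-a,-a)\sim v''_ax_a,\qquad \rho(-a,-b)\sim v''_ax_b-g_{ab}\frac{\alpha_i\beta_j}{\alpha_j\beta_i}\,v''_bx_a\ \ (i\ne j),$$
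$$\rho(a,-a)\sim\sum_b\beta_j\big(\epsilon_a\epsilon_b-(\Omega+1)_{ij}\big)\,v''_bx_{-b}.$$
The rows of $\Omega+1$ span $\beta^\perp$. Hence $K'=K(g'',\beta)$, where $g''_{ab}=g_{ab}\tau_i^2/\tau_j^2$ and $\tau_i^2=\alpha_i/\beta_i$. The substitution $x_a\mapsto\tau_ix_a$, $v_a\mapsto\tau_i^{-1}v''_a$ carries $K$ to $K'$. This proves (2).

### 6.2. Proof for $n=2h+1$

We first solve a scalar problem for $q$-commuting variables, and then remove the $q$ with matrices.

Index the basis of $W$ by $\mathbb Z/n$. Fix a primitive $n$-th root of unity $\zeta$, and let $X$ be the function $t\mapsto\zeta^t$ on $\mathbb Z/n$. Put
$$I_d=\{-(d-1),-(d-3),\dots,d-1\},\qquad \mathcal I_d=\langle X^\nu:\nu\in I_d\rangle\subset k^n.$$
The sets $I_h$ and $I_{h+1}$ partition $\mathbb Z/n$, so $\mathcal I_{h+1}=\mathcal I_h^\perp$. Define
$$f=\prod_{\nu\in I_{h-1}}(\zeta^{-\nu}X-\zeta^{\nu}X^{-1})\in\mathcal I_h,\qquad g=(X-X^{-1})f\in\mathcal I_{h+1}.$$

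Write $[l]=(\zeta^{2l}-\zeta^{-2l})/(\zeta^2-\zeta^{-2})$. By the $q$-binomial theorem, the coefficients of $f$ and $g$ are respectively
$$\pm{h-1\brack l}\qquad\text{and}\qquad \pm{h\brack l}\frac{[h-l]+[l]}{[h]}.$$
All are nonzero, because $n$ is odd and $h<n$. So the circulant matrices $b_{ij}=f(j-i)$ and $c_{ij}=g(j-i)$ have row and column spaces $\mathcal I_h$ and $\mathcal I_{h+1}$ respectively. In particular $bc=cb=0$.

Let $\sigma=(-1)^{h-1}$, so that $f(-t)=\sigma f(t)$. Let $Z$ be the set of positive elements of $I_{h-1}$. It has $\lfloor(h-1)/2\rfloor$ elements, and $f$ and $g$ vanish on $\pm Z$.

Consider functions $q:\mathbb Z/n\to k^*$ with $q(0)=1$, $q(-t)=q(t)^{-1}$, and $q(t)=\sigma$ for nonzero $t\notin\pm Z$. They are parametrized by the torus $(k^*)^Z$. For such a $q$, define two spaces of $n\times n$ matrices:
$$\mathcal P_q=\{p:\ p_{ji}=q(j-i)p_{ij},\ \text{columns in }\mathcal I_h\},$$
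$$\mathcal Q_q=\{p:\ p_{ji}=-q(j-i)p_{ij},\ \text{columns in }\mathcal I_{h+1}\}.$$
For every $q$ we have $b\in\mathcal P_q$ and $c\in\mathcal Q_q$.

**Lemma 6.2.** *There is a $q$ whose values are roots of unity, with $\mathcal P_q=kb$ and $\mathcal Q_q=kc$.*

*Proof.* The space $\mathcal P_q$ is the intersection of two subspaces of complementary dimension, and $\mathcal Q_{q^{-1}}$ is the intersection of their annihilators. So they have the same dimension. Torsion points are dense in a torus, so it suffices to show that $\dim\mathcal P_q\le1$ for general $q$.

Decompose $\mathcal P_q$ under simultaneous translation of the indices. An eigenvector has the form $p_{ij}=\zeta^{e(i+j)}F(i-j)$ with $e\in\mathbb Z/n$, where $F$ lies in the kernel of the square system
$$\Lambda_e(q):X^{-e}\mathcal I_h\to k^h,\qquad F\mapsto\big(F(t)-q(t)F(-t)\big)_{t=1}^h .$$

First take $q=\sigma$ on $Z$. If $F$ is in the kernel, then $F(t)-\sigma F(-t)$ is supported at $0$ and has at most $2h<n$ Fourier modes. So it vanishes identically. The kernel therefore consists of the functions of parity $\sigma$ with spectrum in $(I_h-e)\cap(I_h+e)$. The dual of the cokernel consists of the functions $G$ of parity $-\sigma$ with $G(0)=0$ and spectrum in $(I_{h+1}-e)\cap(I_{h+1}+e)$.

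Each of these two intersections is a symmetric progression with difference 2, hence equals some $I_l$. For the first one, $l=h$ if $e=0$, and $l<h$ otherwise. So the corank $d$ equals $|Z|+1$ for $e=0$, and is at most $|Z|$ for $e\ne0$.

Each of the two spaces consists of the polynomials of degree $<d$ in $X^2+X^{-2}$, multiplied by a fixed product of powers of $X\pm X^{-1}$. These factors do not vanish at $t\neq0$, and $X^2+X^{-2}$ takes distinct values at $t=1,\dots,h$. Hence, for a subset $Z'\subset Z$ of size $\min(d,|Z|)$, the pairing $\sum_{t\in Z'}F(t)G(t)$ has rank $|Z'|$.

Up to sign, this pairing is the first-order map from kernel to cokernel for the deformation $q=\sigma+\varepsilon$ on $Z'$. So the generic corank of $\Lambda_e(q)$ is at most $d-|Z'|$. This number is $1$ for $e=0$ and $0$ otherwise. ∎

Fix such a $q$. Choose a nonzero finite-dimensional space $B$ with invertible operators $Y_i$ satisfying $Y_jY_i=q(j-i)Y_iY_j$. For instance, take a tensor product of clock and shift representations, one for each pair of indices. Define
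$$\mu(v\otimes x_i)=\sum_jb_{ij}\,Y_jY_iv\otimes\xi_j,\qquad z(v\otimes\xi_i)=\sum_jc_{ij}\,Y_j^{-1}Y_i^{-1}v\otimes x_j .$$
The coefficients of $\mu$ are symmetric in $i,j$, and those of $z$ are antisymmetric. Put $K=\ker\mu=\operatorname{im}z$. It has dimension $(h+1)\dim B$.

The substitution $\phi_{ij}=p_{ij}\circ Y_jY_i$ identifies $T^*$ with $B^*\otimes\mathcal P_q=B^*$. Under this identification the multiplication map is the $\mu$ just defined. Likewise, $\psi_{ij}=p_{ij}\circ Y_j^{-1}Y_i^{-1}$ identifies $B'^*$ with $B^*\otimes\mathcal Q_q=B^*$, and the natural map is the $z$ just defined. So $K'=K$, which gives (1) and (2).

Property (3) holds because neither $\mathcal I_h$ nor $\mathcal I_{h+1}$ contains a delta function. This completes the proof of Proposition 6.1. ∎

### 6.3. The non-coherent Grassmannians

**Lemma 6.3.** *For $K$ as in Proposition 6.1, $M(K)_3=0$. Hence there is a chain of type $(n-2,2,2)$ for every $n\ge4$.*

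*Proof.* Let $\rho$ be the rank of the $S$-module $M=M(K)$. By (2), this is also the rank of $\Theta_2(M_{\le2})$. Take a general $\xi\in W^*$ and put $U=\ker\xi$, so that $\dim U\ge3$. The fibre of $\Theta_2(M_{\le 2})$ at $\xi$ is the cokernel of the first map in the Koszul complex
$$M_1\otimes U^*\to M_2\otimes\Lambda^2U^*\xrightarrow{\ \delta\ }M_3\otimes\Lambda^3U^* .$$
So $\rho\ge\operatorname{rank}\delta$.

Suppose $M_3\ne0$. Then $UM_2\neq0$, so $\delta\ne0$ and $\rho>0$. Now $M$ contains a free submodule $S^\rho$ generated in degree 0. For the module $S$, the map $\delta$ has rank at least $\dim\operatorname{Sym}^3k^3=10$, as one sees by restricting forms to a 3-dimensional subspace of $U$. Thus $\rho\ge10\rho$, a contradiction.

The successive twists of $M$ by the automorphism in (2) now form a chain. ∎

**Proof of "only if" in Theorem B.** We must treat two cases.

* If $m=2$ and $r\ge3$, apply Lemma 4.2 to Proposition 5.1.
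* If $m,r\ge4$, tensor a chain of type $(m-2,2,2)$ with a defective chain of type $(2,2,r-2)$. By Lemma 4.1 the result is a defective chain of type $(m,4,r)$, and Lemma 4.2 applies. ∎

## 7. Coherence in dimension three

The following criterion was suggested by the method of proving coherence through a noetherian quotient with flat kernel [Pol, P1]. Here a curve of modules replaces the quotient.

**Proposition 7.1.** *Let $\mathcal A$ be geometric of period 3. Let $C$ be a smooth connected projective curve over an algebraically closed extension of $k$. Let $L_j$, for $j\in\mathbb Z$, be line bundles on $C$ of strictly increasing degrees. Suppose $\mathcal A$ acts on the left on bundles $\mathcal N_j=L_j^{\oplus d_j}$, with $d_j>0$, so that:*

*(a) the maps $\mathcal N_j\to\mathcal A_{j,j+1}^*\otimes\mathcal N_{j+1}$ are injective on every fibre;*

*(b) the Koszul complexes (2.1) of $\mathcal N$ are exact at the generic point of $C$.*

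*Then $\mathcal A$ is right coherent.*

*Proof.* Extend scalars to the field of definition of $C$. Consider
$$0\to\mathcal N_{i-3}\to\mathrm{Rel}_{i-2}\otimes\mathcal N_{i-2}\to\mathcal A_{i-1,i}\otimes\mathcal N_{i-1}.$$
Its middle homology is torsion-free by (a) and torsion by (b). So this sequence is exact.

Fix $j$. The left module $N^{j}=\operatorname{Hom}(\mathcal N_j,\mathcal N_\bullet)$ vanishes in degrees below $j$. Since Hom is left exact, $\operatorname{Tor}_2(N^{j})=0$. Hence $N^{j}$ has projective dimension at most 1.

Let $F_\bullet$ be the minimal resolution of a finitely presented right module. Each $F_p$ has finitely many generators in each degree, and their degrees are bounded above. Put $\mathcal F_p=F_p\otimes_{\mathcal A}\mathcal N$, a direct sum of bundles $\mathcal N_i$. By the previous paragraph, the complex
$$\operatorname{Hom}(\mathcal N_j,\mathcal F_\bullet)=F_\bullet\otimes_{\mathcal A}N^j$$
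is exact at its term of index 2.

The image $\mathcal G$ of $\mathcal F_2\to\mathcal F_1$ is a coherent sheaf. So some finite sum $\mathcal F'$ of the summands of $\mathcal F_2$ maps onto $\mathcal G$. Since $\deg L_j\to-\infty$ as $j\to-\infty$, every map $\mathcal N_j\to\mathcal G$ lifts to $\mathcal F'$ when $j\ll0$.

Suppose $F_2$ is not finitely generated. Then there is a summand $\iota:\mathcal N_j\to\mathcal F_2$ outside $\mathcal F'$, with $j\ll0$. Let $\pi$ be the projection onto it. Lift $d\iota$ to $\iota':\mathcal N_j\to\mathcal F'$. Then $\iota-\iota'$ is a cycle, so $\iota-\iota'=d\gamma$ for some $\gamma:\mathcal N_j\to\mathcal F_3$. Hence $\pi d\gamma=\mathrm{id}$.

By minimality, $\pi d$ vanishes on the summands $\mathcal N_i$ with $i\ge j$. For degree reasons, $\gamma$ has no components in the summands with $i<j$. So $\pi d\gamma=0$, a contradiction. ∎

**Proof of "if" in Theorem B.** The cases $m=1$ and $r=1$ are known (§1). Let $r=2$ and $n\ge4$.

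Use the twists of $M(K)$ by all integer powers of the automorphism in Proposition 6.1(2). As in Lemma 4.2, they assemble into a doubly infinite left module $N$. Its Koszul complexes are exact at their last two terms. Up to twists, they are
$$B\to W^*\otimes M_1\to\Lambda^2W^*\otimes T\to B',$$
$$M_1\to W^*\otimes T\to W\otimes B'\to M_1',$$
$$T\to\Lambda^2W\otimes B'\to W\otimes M'_1\to T'.$$
Each has Euler characteristic zero, since $\dim M_1=\frac{n-1}2\dim B$. Each has an injective first map, by (1) and (3) and because $\ker z=L$. So all three are exact.

Choose pairwise non-proportional linear forms $\ell_1,\dots,\ell_n$ on $\mathbb P^1$. Modify the action on $N\otimes\mathcal O_{\mathbb P^1}$ by
$$x_i\mapsto\ell_ix_i,\qquad \xi_i\wedge\xi_j\mapsto\Big(\prod_{l\ne i,j}\ell_l\Big)\,\xi_i\wedge\xi_j .$$
This multiplies each defining relation, written in these bases, by a form. So we get an action on bundles $N_j\otimes L_j$, where the degrees of the $L_j$ increase in steps of $1,1,n-2$.

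Away from the zeros of the $\ell_l$, the fibre is a twist of $N$ by an automorphism of the algebra. This gives (b), and it gives (a) at those points.

At the zero of $\ell_l$, the surviving operators are the $x_i$ with $i\ne l$ and the $\xi_l\wedge\xi_j$. They are jointly injective on $B$, on $M_1\cong L$ and on $T$, by (3) and because $\ker z=L$. So (a) holds everywhere, and Proposition 7.1 applies. ∎

**Proof of Theorem C.** Regard $w$ as a cyclically invariant trilinear form, and put $H(p)=w(\cdot,\cdot,p)$. Consider
$$\Gamma=\{(w,p,p'):\ p,p'\in\mathbb P^{g-1},\ w(\cdot,p',p)=0\}.$$
For fixed $p,p'$, these $g$ linear conditions on $w$ are independent, already on symmetric tensors. So $\Gamma$ is irreducible, and its dimension exceeds that of the space of tensors by $g-2$.

The open subset of $\Gamma$ where $H(p)$ and $H(p')$ both have rank $g-1$ is nonempty. To see this, take for $w$ the symmetrization of $x_1(x_2^2+\dots+x_g^2)$, and take $p=p'=(1:0:\dots:0)$.

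Every fibre $\Gamma_w$ is nonempty, and all its components have dimension at least $g-2$. So for $w$ in a dense open set, $\Gamma_w$ has pure dimension $g-2$, and the rank conditions hold on a dense subset of it.

By cyclic invariance, the equation of $\Gamma_w$ can be written both as $H(p)p'=0$ and as $p^TH(p')=0$. Hence both projections of $\Gamma_w$ are birational onto $Y=\{\det H=0\}$. Together they define a birational self-map $\sigma$ of $Y$.

Pass to an uncountable algebraically closed field. Choose a point of $Y$ at which every $\sigma^j$, $j\in\mathbb Z$, is a local isomorphism into the locus where $H$ has rank $g-1$. Let $C$ be the normalization of an irreducible projective curve in $Y$ through this point. Each $\sigma^j$ extends to a non-constant morphism $f_j:C\to\mathbb P^{g-1}$.

Put $L_0=\mathcal O_C$ and $L_{j+1}=L_j\otimes f_j^*\mathcal O(1)$. Let the generators of $J(w)$ act from $L_j$ to $L_{j+1}$ by the coordinates of $f_j$. This is an action, and it satisfies (a).

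If $J(w)$ is 3-Calabi–Yau, it is Koszul and regular of dimension 3 [Bo]. The Koszul complexes of this action then have ranks $1,g,g,1$, with maps $f_j$, $H(f_{j+1})^T$ and $f_{j+2}$. They are generically exact, so (b) holds.

Proposition 7.1 gives right coherence. The same argument for the reversed tensor gives left coherence. ∎
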